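\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bj}{\mathbf j}
\newcommand{\nn}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\LARGE Sharp Local Limit Theorems for Linear Random Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Keywords}: linear random fields, local limit theorem, long memory, Cram\'er condition.

\begin{center}
\textbf{Abstract}
\end{center}

We sum a linear random field with square-summable coefficients over a union of $J_n$ rectangles, and determine how large $J_n$ may be in the local limit theorem, in terms of the variance $B_n^2$ of the sum. The answer is $J_n=O(1)$ for non-lattice innovations, $J_n=O(B_n^2/\log^2B_n)$ under the Cram\'er condition, and $J_n=O(B_n^2)$ for innovations with a bounded density. Counterexamples show that each bound is optimal in every dimension. The last bound is also the exact one for the central limit theorem. In particular, the partial sums of any linear process with non-lattice, finite variance innovations satisfy the local limit theorem as soon as $B_n\to\infty$.

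\section{Introduction}

A sum of $n$ independent and identically distributed (i.i.d.) centered non-lattice variables with finite variance falls in a fixed interval with the probability predicted by the normal density, up to an error $o(n^{-1/2})$. This is the local limit theorem of Shepp (1964) and Stone (1965). The central limit theorem (CLT) extends from i.i.d.\ variables to all linear processes whose partial sums have variance tending to infinity (Ibragimov and Linnik, 1971, Theorem 18.6.5). Mallik and Woodroofe (2011) proved a version for linear random fields.

The first local theorem for such processes and fields is due to Fortune, Peligrad and Sang (2020). Peligrad, Sang, Xiao and Yang (2022) later treated innovations in the domain of attraction of a stable law. We have not been able to compare the hypotheses of the latter paper with ours in detail. For finite variance, however, Theorem \ref{sharp} below excludes any bound on the number of rectangles, in terms of the variance, of larger order than ours.

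Let $(\varepsilon_i)_{i\in\Z^d}$ be i.i.d.\ with mean $0$, variance $1$ and characteristic function $\varphi$. Given real coefficients $a=(a_i)\in\ell^2(\Z^d)$ and finite sets $\Gamma_n\subset\Z^d$, put
\[
X_j=\sum_{i}a_i\varepsilon_{j-i},\qquad
S_n=\sum_{j\in\Gamma_n}X_j=\sum_i b_{n,i}\varepsilon_i,\qquad
b_{n,i}=\sum_{j\in\Gamma_n}a_{j-i}.
\]
Write $B_n^2=\sum_ib_{n,i}^2$ and $\gamma_n=\sup_i|b_{n,i}|$. A rectangle is a product of integer intervals, and $J_n$ denotes the least number of disjoint rectangles whose union is $\Gamma_n$. We say that the \emph{local limit theorem} (LLT) holds if
\begin{equation}\label{llt}
\sup_{u\in\R}\Big|\sqrt{2\pi}B_n\E h(S_n-u)-e^{-u^2/2B_n^2}\int h(x)\,dx\Big|\to0
\end{equation}
for every continuous integrable $h$ with compactly supported Fourier transform. As explained by Fortune et al., this implies that for all $x<y$
\begin{equation}\label{int}
\sup_{u\in\R}\Big|\sqrt{2\pi}B_n\P(x\le S_n-u\le y)-(y-x)e^{-u^2/2B_n^2}\Big|\to0 .
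\end{equation}

Assuming $B_n\to\infty$, Fortune et al.\ proved \eqref{llt} when $a\in\ell^1$ and $\varepsilon_0$ is non-lattice. In the long memory case $a\notin\ell^1$ they needed the Cram\'er condition $\limsup_{|t|\to\infty}|\varphi(t)|<1$, together with
\begin{equation}\label{old}
J_n(\log B_n)^{d/2}=o(\gamma_n).
\end{equation}
The CLT, in contrast, is known to hold whenever $J_n=o(B_n^2)$. One would like to know whether this hypothesis also gives the LLT. We show that it does not, even under the Cram\'er condition, and we find the bounds that replace it.

Section 2 contains the results, Section 3 some examples, and Section 4 the proofs.

We use the following notation. Let $\T=\R/\Z$ and $e(x)=e^{2\pi\mathrm ix}$, and let $\nn x$ be the distance from $x$ to $\Z$. We write $|A|$ for cardinality or Lebesgue measure. For $u\in\ell^2(\Z^d)$ put $\hat u(\theta)=\sum_ju_je(j\cdot\theta)$; thus $u$ is real exactly when $\hat u(-\theta)=\overline{\hat u(\theta)}$. The kernel $D_L(x)=\sum_{0\le m<L}e(mx)$ satisfies $|D_L(x)|\le1/(2\nn x)$. An \emph{idempotent} is a trigonometric polynomial with coefficients in $\{0,1\}$, that is, the transform of the indicator of a finite set. The constant $C$ may change from line to line.

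\section{Main Results}

We start with the CLT, for which $o(B_n^2)$ can be relaxed to $O(B_n^2)$.

\begin{theorem}\label{clt}
If $B_n\to\infty$ and $J_n=O(B_n^2)$, then $S_n/B_n$ converges in distribution to the standard normal law.
\end{theorem}

\begin{theorem}\label{main}
Let $a\in\ell^2(\Z^d)$ and $B_n\to\infty$. Then \eqref{llt} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\varepsilon_0$ is non-lattice and $J_n=O(1)$, or more generally $J_n^2=O(1+\gamma_n)$. If $\gamma_n\to\infty$, the non-lattice assumption can be dropped.
\item[(ii)] The Cram\'er condition holds and $J_n=O(B_n^2/\log^2B_n)$.
\item[(iii)] $\int|\varphi|^p<\infty$ for some $p>0$ (for instance, $\varepsilon_0$ has a bounded density) and $J_n=O(B_n^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\gamma_n\le B_n$, condition \eqref{old} forces $J_n=o(B_n)$. Hence (ii) contains the long memory theorem of Fortune et al. The proof of (i) also shows that if $\varepsilon_0$ is non-lattice and $\gamma_n=O(1)$, then no condition on $J_n$ is needed. This recovers their theorem for $a\in\ell^1$.
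\end{remark}

None of the three bounds in terms of $B_n$ can be multiplied by a factor tending to infinity.

\begin{theorem}\label{sharp}
Let $d\ge1$ and let $\omega(x)\to\infty$ as $x\to\infty$. For each of the following statements there are $a\in\ell^2(\Z^d)$ and sets $\Gamma_n$, with $B_n\to\infty$, for which it is true.
\begin{enumerate}
\item[(i)] $J_n\le\omega(B_n)$, and for some non-lattice innovation law supported on four points the CLT holds but \eqref{int} fails.
\item[(ii)] $J_n\le\omega(B_n)B_n^2/\log^2B_n$, and for every innovation law with an atom the CLT holds but \eqref{int} fails.
\item[(iii)] $J_n\le|\Gamma_n|\le\omega(B_n)B_n^2$, the function $\hat a$ is bounded, and for every non-normal innovation law both the CLT and \eqref{int} fail.
\end{enumerate}
\end{theorem}

\begin{remark}
A law with an atom can satisfy the Cram\'er condition; an example is $\frac12\delta_0+\frac12N(0,2)$. Theorem \ref{sharp} concerns bounds on $J_n$ by functions of $B_n$ that are valid for all coefficients. We do not claim that the additional condition $J_n^2=O(1+\gamma_n)$ is optimal among those involving $\gamma_n$.
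\end{remark}

\section{Examples}

\textbf{Example 1.} If $\Gamma_n$ is a single rectangle and $\varepsilon_0$ is non-lattice, then $B_n\to\infty$ suffices for \eqref{llt}. This covers $d=1$, $\Gamma_n=\{1,\dots,n\}$ and the one-sided coefficients $a_i=(-1)^{i+1}/i$, $i\ge1$, a case left undecided by Fortune et al.

\medskip\noindent\textbf{Example 2.} For the FARIMA$(0,1-\alpha,0)$ process with $1/2<\alpha<1$ and $\Gamma_n=\{1,\dots,n\}$, we have $\gamma_n\ge cn^{1-\alpha}$ with $c>0$. So \eqref{llt} holds for every innovation law, including random signs.

\medskip\noindent\textbf{Example 3.} For arbitrary sets one can use $J_n\le|\Gamma_n|$. If $|\hat a|\ge c>0$, then $B_n^2\ge c^2|\Gamma_n|$. Theorems \ref{clt} and \ref{main}(iii) then apply to all sets with $|\Gamma_n|\to\infty$.

\section{Proofs}

Replacing $(a_i)$ by $(a_{-i})$, we write $b=a*1_\Gamma$. We drop the index $n$ when possible.

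\subsection{The limit theorems}

\begin{lemma}\label{four}
For each $\eta>0$ there is $C_\eta=C_\eta(a,d)$ such that $\sum_ib_i^4\le(C_\eta+\eta\sqrt J)B^3$ for all finite $\Gamma$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $I_j=\{\theta\in\T:2^{-j-2}\le\nn\theta\le2^{-j}\}$. Take the usual smooth dyadic partition $1=\sum_jm_j$ on $\T\setminus\{0\}$, where $m_j\ge0$ vanishes off $I_j$ and the Fourier coefficients of $m_j$ have uniformly bounded $\ell^1$ norm. For $\bj=(j_1,\dots,j_d)$ let $I_\bj$ and $m_\bj$ be the corresponding products. Put $V_\bj=2^{j_1+\dots+j_d}$, $\hat b_\bj=m_\bj\hat b$ and $\beta_\bj=\|b_\bj\|_2$, so that $\sum\beta_\bj^2\le B^2$.

By the Littlewood--Paley theorem on $\Z$ (Edwards and Gaudry, 1977), $\|\sum u_j\|_4^2\le C\sum\|u_j\|_4^2$ whenever $\hat u_j$ vanishes off $I_j$. Applying this in each coordinate and using Minkowski's inequality, we get
\begin{equation}\label{LP}
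\|b\|_4^2\le C\sum_\bj\|b_\bj\|_4^2\le C\sum_\bj\|b_\bj\|_\infty\beta_\bj .
\end{equation}

Fix $\bj$, let $k_l=\max(1,2^{j_l-1})$, and define $w$ by $\hat w=\hat1_\Gamma\prod_l(1-e(k_l\theta_l))$. Then $\|w\|_\infty\le2^d$ and, summing over the rectangles, $\|w\|_1\le2^dJV_\bj$. The factors $|1-e(k_l\theta_l)|$ are bounded below on $I_\bj$. Hence
\[
\int_{I_\bj}|\hat1_\Gamma|^2\le C\|w\|_2^2\le CJV_\bj .
\]
Write $a=a'+a''$ with $a'$ finitely supported. Since $\|a'*1_\Gamma\|_\infty\le\|a'\|_1$, the Cauchy--Schwarz inequality gives
\[
\|b_\bj\|_\infty\le CV_\bj^{1/2}\tau_\bj,\qquad\text{where}\quad
\tau_\bj=V_\bj^{-1/2}\|a'\|_1+\sqrt J\,\|m_\bj\hat a''\|_2 .
\]
Also $\|b_\bj\|_\infty\le|I_\bj|^{1/2}\beta_\bj\le CV_\bj^{-1/2}\beta_\bj$. Thus $\|b_\bj\|_\infty\le C(\tau_\bj\beta_\bj)^{1/2}$. By \eqref{LP} and H\"older's inequality,
\[
\|b\|_4^4\le C\Big(\sum\tau_\bj^2\Big)^{1/2}B^3\le C\big(\|a'\|_1+\|a''\|_2\sqrt J\big)B^3 ,
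\]
with $C=C(d)$. It remains to take $\|a''\|_2$ small.
\end{proof}

The next lemma replaces the Cram\'er condition. Define
\[
\Psi(x)=\sum_i\nn{xb_i}^2,\qquad
\Delta_ku(i)=\sum_{v\in\{0,1\}^d}(-1)^{v_1+\dots+v_d}u_{i-kv},\qquad
\Theta=\|\Delta_1b\|_2 .
\]
Part (b) adapts the argument on vertices of cubes in Fortune et al.\ (2020). Part (c) is the level set idea of Hal\'asz (1977).

\begin{lemma}\label{psi}
\begin{enumerate}
\item[(a)] $|x|\gamma\le\frac12+2x^2\Theta^2+2\cdot4^d\Psi(x)$ for all $x$.
\item[(b)] If $|x|\gamma>1/2$ and $k_0$ is a positive integer with $k_0^{d/2}|x|\Theta\le1/4$, then $\Psi(x)\ge2^{-d-4}k_0$.
\item[(c)] The set $\{\Psi\le m\}$ meets each interval of length $1/(2\gamma)$ in measure at most $2\sqrt m/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $xb=p+r$ with $p$ integer valued and $\|r\|_\infty\le1/2$. Then $p$ has finite support and $\|r\|_2^2=\Psi(x)$.

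(a) Each $p_i$ is the sum of $\Delta_1p$ over an orthant, and $\Delta_1p$ is integer valued. Therefore
\[
|x|\gamma-\tfrac12\le\|p\|_\infty\le\|\Delta_1p\|_1\le\|\Delta_1p\|_2^2\le2x^2\Theta^2+2\cdot4^d\|r\|_2^2 .
\]

(b) Here $p\ne0$. Choose $i$ in its support with the least sum of coordinates. Then $|\Delta_kp(i)|=|p_i|\ge1$ for all $k\ge1$. The number $\Delta_kb(i)$ is a sum of $k^d$ values of $\Delta_1b$, so $|x\Delta_kb(i)|\le1/4$ for $k\le k_0$. Hence $\sum_{v\ne0}|r_{i-kv}|\ge1/4$, and so $\sum_{v\ne0}r_{i-kv}^2\ge2^{-d-4}$. The points $i-kv$ with $v\ne0$ are distinct, and we sum over $k\le k_0$.

(c) The function $\sqrt\Psi$ is even and subadditive, and it equals $|x|B$ when $|x|\le1/(2\gamma)$. So two points $x,x'$ of the set that lie in the interval satisfy $|x-x'|B\le2\sqrt m$.
\end{proof}

\paragraph{Proof of Theorem \ref{clt}.}
Put $\kappa=B^{-4}\sum b_i^4$. Lemma \ref{four} gives $\kappa\to0$. Hence $\gamma/B\to0$, which implies the Lindeberg condition. \qed

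\paragraph{Proof of Theorem \ref{main}.}
In all three cases $J=O(B^2)$, so $\kappa\to0$ and the CLT holds. The same is true for arbitrary sets if $\gamma=O(1)$. Let $\varphi_n$ be the characteristic function of $S_n/B_n$, and let the Fourier transform $\hat h(t)=\int e^{-\mathrm itx}h(x)\,dx$ vanish off $[-L,L]$. By Fourier inversion, the supremum in \eqref{llt} is at most
\[
(2\pi)^{-1/2}\int\big|\hat h(t/B)\varphi_n(t)-\hat h(0)e^{-t^2/2}\big|\,dt .
\]
As in Fortune et al., it therefore suffices to show that
\begin{equation}\label{goal}
\lim_{T\to\infty}\limsup_{n\to\infty}\mathcal I_n(T)=0,\qquad
\mathcal I_n(T)=\int_{T\le|t|\le LB}|\varphi_n(t)|\,dt .
\end{equation}
In case (i) we may pass to subsequences and assume that either $\gamma=O(1)$ or $\gamma\to\infty$.

\emph{Cases (ii) and (iii), and case (i) with $\gamma=O(1)$.}
We use the convexity device of Ball (1986). The set $A=\{i:0<b_i^2\le2\kappa B^2\}$ satisfies $\sum_Ab_i^2\ge B^2/2$. For $i\in A$ put $\lambda_i=b_i^2/\sum_Ab_j^2$ and $r_i=B^2/(2b_i^2)$. Then $1/\lambda_i\ge r_i\ge1/(4\kappa)$. By the weighted arithmetic-geometric mean inequality,
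\[
|\varphi_n(t)|\le\sum_{i\in A}\lambda_i|\varphi(b_it/B)|^{r_i}.
\]
Choose $\delta>0$ with $|\varphi(u)|\le e^{-u^2/4}$ for $|u|\le\delta$. Then
\[
\mathcal I_n(T)\le\int_{|t|\ge T}e^{-t^2/8}dt+\sup_{i\in A}\frac B{|b_i|}\int_{\delta\le|u|\le L|b_i|}|\varphi(u)|^{r_i}du .
\]
In each case $|\varphi|\le\beta<1$ on the last domain, with $\beta$ independent of $n$. In case (ii) the supremum is at most $2LB\beta^{1/(4\kappa)}$, which tends to $0$ because Lemma \ref{four} gives $\kappa=o(1/\log B)$. In the other two cases it is at most $C\sup_{r\ge1/(4\kappa)}\sqrt r\beta^r$, which also tends to $0$.

\emph{Case (i) with $\gamma\to\infty$.}
With $a=a'+a''$ as in Lemma \ref{four},
\[
\Theta\le\|a'\|_1\|\Delta_11_\Gamma\|_2+\|a''\|_2\|\Delta_11_\Gamma\|_1\le2^d\big(\|a'\|_1\sqrt J+\|a''\|_2J\big).
\]
Since $J^2=O(\gamma)$ and $\|a''\|_2$ is arbitrarily small, $\Theta^2=o(\gamma)$.

Let $\varepsilon'$ be an independent copy of $\varepsilon_0$. Choose $0<y_1<y_2$ such that $|\varepsilon_0-\varepsilon'|/2\pi$ lies in $[y_1,y_2]$ with probability $c>0$, and let $Y$ have its conditional law on this event. We have $|\varphi|\le e^{-(1-|\varphi|^2)/2}$ and $1-\cos2\pi x\ge8\nn x^2$. With Jensen's inequality these give $|\varphi_n(t)|\le\E e^{-4c\Psi(tY/B)}$. Thus
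\[
\mathcal I_n(T)\le\frac B{y_1}\int_\Omega e^{-4c\Psi(x)}dx,\qquad\Omega=\{Ty_1/B\le|x|\le Ly_2\}.
\]
For large $n$ we have $2Ly_2\Theta^2\le\gamma/2$, and Lemma \ref{psi}(a) gives $|x|\gamma\le1+4^{d+1}\Psi(x)$ on $\Omega$. By part (c), it follows that $|\Omega\cap\{\Psi\le m\}|\le Cm^{3/2}/B$ for all $m\ge1$.

Fix an integer $m_0\ge1$ and $T>\sqrt{m_0}/y_1$. We claim that $\Psi>m_0$ on $\Omega$ for large $n$. If $|x|\gamma\le1/2$, then $\Psi(x)=x^2B^2>m_0$. If $|x|\gamma>1/2$ and $\Psi(x)\le m_0$, then $|x|\Theta\le(1+4^{d+1}m_0)\Theta/\gamma\to0$, which contradicts part (b) for large $n$. Consequently
\[
\limsup_n\mathcal I_n(T)\le C\sum_{m\ge m_0}(m+1)^{3/2}e^{-4cm},
\]
and \eqref{goal} follows. This part did not use the non-lattice assumption. \qed

\subsection{Sharpness for non-lattice innovations}

It suffices to prove Theorem \ref{sharp} for $d=1$, since $a$ and $\Gamma_n$ can be placed on a coordinate axis. We may assume that $\omega$ is nondecreasing and $\omega(x)\le\log(2+x)$. The CLT in (i) and (ii) then follows from Theorem \ref{clt}.

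The constructions alter $\hat a$ mainly on sets of small measure, in the spirit of Menshov's correction theorem. We use two elementary facts, both checked on Fourier series.
\begin{enumerate}
\item[(E)] If $f$ is continuous on $\T^{r+1}$ and $I\subset\T$ is an arc or all of $\T$, then $\int_If(\theta,q\theta,\dots,q^r\theta)\,d\theta\to\int_{I\times\T^r}f$ as the integer $q\to\infty$. For large $q$ this substitution turns a given idempotent into an idempotent on $\T$.
\item[(O)] If $u$ is supported on $q$ consecutive integers and $f\in L^2(\T)$, then $\|\hat u(\theta)f(q\theta)\|_2=\|u\|_2\|f\|_2$.
\end{enumerate}

\begin{lemma}\label{step1}
Let $a\in\ell^2(\Z)$, $K\in\mathbb N$ and $\eta>0$. There is $J$ with the following property. For every $B_0$ there are $a'\in\ell^2$, a union $\Gamma$ of $J$ disjoint intervals, and a finitely supported integer sequence $p$ such that
\[
\|a'-a\|_2\le2\eta,\qquad\|a'*1_\Gamma-Kp\|_2\le\eta,\qquad\|p\|_2\ge B_0 .
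\]
\end{lemma}

\begin{proof}
After changing $a$ by at most $\eta$ in $\ell^2$, we may assume that it is finitely supported and rational, with $\hat a(0)\ne0$. Let $k\ge12$ be an integer such that $ka/K$ is integer valued.

Form an idempotent $A$ by keeping each term of $D_L$ independently with probability $1/2$. Erd\H os (1945) showed that a random subsum of $m$ real numbers of modulus at least $1$ lies in a given unit interval with probability $O(m^{-1/2})$. Applied to real or imaginary parts, this gives $\P(|A(x)|\le L^{1/4})\le CL^{-1/4}$ for each $x$. So we can fix $A$ with $|\{|A|\le L^{1/4}\}|\le CL^{-1/4}$.

For $(x,y)\in\T^k\times\T^5$ put $H=\prod_jA(x_j)$, $\zeta=\sum_{l=1}^5e(y_l)$ and
\[
F=\sum_{j=1}^k(D_L-A)(x_j)\prod_{i\ne j}A(x_i)+H\zeta .
\]
All the monomials are distinct, so $F$ is an idempotent. Where $H\ne0$ we have
\[
F=HV,\qquad V=-k+\sum_jD_L(x_j)/A(x_j)+\zeta .
\]
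The variable $\zeta$ has a bounded density in the plane, because its characteristic function is the fifth power of a Bessel function and so is $O(|t|^{-5/2})$. For $N\ge1$ and $0<\tau_0\le1$ define
\[
\tau(\theta)=\frac{\tau_0}{1+|D_N(\theta)|},\qquad g(\theta,x,y)=\frac{-kH\overline F}{|F|^2+\tau^2}.
\]

The set of $x$ with $|A(x_j)|\ge L^{1/4}\ge k|D_L(x_j)|$ for all $j$ has complement of measure at most $Ck^2L^{-1/4}$. On this set $|H|\ge1$ and $|V+k|\le6$, so $|g-1|\le C/k$. For any $x$ with $H\ne0$, put $t=\tau/|H|$. Then $|g|^2\le k^2/(|V|^2+t^2)$ and $gF+kH=kHt^2/(|V|^2+t^2)$. The density bound yields
\[
\int|g|^2dy\le Ck^2\log(2+L^k/\tau),\qquad\int|gF+kH|^2dy\le Ck^2\tau^2 .
\]
Since $\int\log(1+|D_N|)\le C$, integration over all variables gives, uniformly in $N$,
\[
\int|g-1|^2\le Ck^{-2}+C(k,\tau_0)L^{-1/4}\log L,\qquad
\int|D_N(\theta)|^2|gF+kH|^2\le Ck^2\tau_0^2 .
\]
Choose $k$, then $\tau_0$, then $L$, so that both bounds are less than $(\eta/\|a\|_1)^2$. Let $J$ be the number of terms of $F$; it does not depend on $N$.

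Now substitute $(x,y)=(q\theta,\dots,q^{k+5}\theta)$ and define real sequences by
\[
\hat a'=\hat ag,\qquad\hat1_\Gamma=D_NF,\qquad K\hat p=-k\hat aD_NH .
\]
For large $q$, the set $\Gamma$ is a union of $J$ disjoint intervals, and (E) gives the first two inequalities. By (O), $\|p\|_2\ge(k/K)\|\hat aD_N\|_2$. This tends to infinity with $N$, because $\hat a(0)\ne0$.
\end{proof}

\paragraph{Proof of Theorem \ref{sharp}(i).}
Start with $a^{(0)}=0$ and $K_1=2$. At stage $n$ apply Lemma \ref{step1} to $a^{(n-1)}$, $K_n$ and
\begin{equation}\label{eta}
\eta_n=2^{-n}\Big/\Big(3+3\sum_{m<n}|\Gamma_m|\Big).
\end{equation}
Choose $B_0\ge4n$ with $\omega(B_0/4)\ge J$, and call the output $a^{(n)},\Gamma_n,p_n$. Then choose a multiple $K_{n+1}$ of $K_n$ with $K_{n+1}\ge2^nK_n\|p_n\|_2$. The sequences $a^{(n)}$ converge in $\ell^2$ to some $a$, and
\begin{equation}\label{tail}
\|(a-a^{(n)})*1_{\Gamma_n}\|_2\le|\Gamma_n|\sum_{m>n}3\eta_m\le2^{-n}.
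\end{equation}

The number $\alpha=\sum1/K_n\in(0,1)$ satisfies $0<\nn{K_n\alpha}\le2^{1-n}/\|p_n\|_2$, so it is irrational. Let $\xi_i$ be i.i.d.\ and uniform on $\{\pm1,\pm\alpha\}$, with variance $\sigma^2\ge1/2$. Take the non-lattice innovations $\xi_i/\sigma$ and the coefficients $\sigma a$. Then $B_n\ge\|p_n\|_2/4$, so $B_n\to\infty$ and $J_n\le\omega(B_n)$.

Let $\xi_i'$ be the integer nearest to $K_n\xi_i$. The $L^2$ distance from $S_n$ to the integer valued variable $\sum_ip_{n,i}\xi'_i$ is at most $2^{2-n}$. Hence $\P(\nn{S_n}\ge1/4)\to0$. But \eqref{int} for the interval $[1/4,3/4]$, summed over the integers $|u|\le B_n$, would keep this probability away from $0$. \qed

\subsection{Sharpness under the Cram\'er condition}

The aim is to make $b_n$ very small outside a set of $o(\log B_n)$ indices. We use two known results.
\begin{enumerate}
\item[(R)] Let $q$ be a power of $2$ and let $\nu_j$ be the binary digits of $\nu$. The Rudin--Shapiro polynomial $P_q(x)=\sum_{0\le\nu<q}(-1)^{\sum\nu_j\nu_{j+1}}e(\nu x)$ satisfies $|P_q|\le\sqrt{2q}$. For $0<\lambda\le1$, $|\{|P_q|\le\lambda\sqrt q\}|\to\lambda^2/2$ as $q\to\infty$ (Rodgers, 2017, Theorem 1.1).
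\item[(S)] Given $u\in[0,1]^m$ and at most $20m$ vectors $v\in[-1,1]^m$, there is $z\in\{0,1\}^m$ with $|(z-u)\cdot v|\le C\sqrt m$ for all of them, where $C$ is absolute (Spencer, 1985; in this form, Balister et al., 2020, Corollary 4.2).
\end{enumerate}

\begin{lemma}\label{round}
Let $k\ge0$ and $l\ge1$ be integers and $q=2^{kl}$. There is a continuous even function $\rho\ge0$, equal to $0$ if $k=0$, such that $|\{\rho>2^{k-l/4}\sqrt q\}|\le3\cdot2^{k-l/8}$ and the following holds. For every $Q\ge1$ and $G(y)=\sum_{|m|\le Q}g_me(my)$ with $g_m\in[-1,1]$, there is an idempotent $F$ with spectrum in $[0,q)\times[-Q,Q]$ such that
\[
\big|F(x,y)-\tfrac12P_q(x)G(y)\big|\le C_0\sqrt Q\,\big(2^{-k/2}|P_q(x)|+\rho(x)\big)\quad\text{when }\nn y\ge Q^{-1/2}.
\]
The constant $C_0\ge1$ is absolute.
\end{lemma}

\begin{proof}
For $i\in[k]=\{1,\dots,k\}$ and $S\subset[k]$ put
\[
\chi_i(\nu)=(-1)^{\sum_{(i-1)l\le j<il}\nu_j\nu_{j+1}},\qquad
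R_S(x)=\sum_{0\le\nu<q}e(\nu x)\prod_{i\in S}\chi_i(\nu).
\]
Then $R_{[k]}=P_q$. Let $\rho=\sum_{S\ne[k]}|R_S|$. If $i\notin S$, the coefficients of $R_S$ do not depend on the digits $\nu_j$ with $(i-1)l<j<il$. Hence
\[
R_S(x)=D_{2^{l-1}}(2^{(i-1)l+1}x)\,\Xi(x),\qquad\|\Xi\|_2^2=2^{1-l}q .
\]
Outside a set of measure $3\cdot2^{-l/8}$, the two factors have modulus at most $2^{l/8}$ and $2^{-3l/8}\sqrt q$. This proves the bound on $\rho$.

For $\sigma\in\{\pm1\}^k$ put $\sigma_S=\prod_{i\in S}\sigma_i$ and $u_{\sigma,m}=(1+\sigma_{[k]}g_m)/2$. There are $z_{\sigma,m}\in\{0,1\}$ such that all the polynomials
\[
W_S(y)=2^{-k}\sum_{\sigma,m}\sigma_S(z_{\sigma,m}-u_{\sigma,m})e(my)
\]
satisfy $\|W_S\|_\infty\le C2^{-k/2}\sqrt Q$. Indeed, apply (S) to the real and imaginary parts of $2^kW_S$ at $20Q$ equally spaced points, and use Bernstein's inequality.

Let $F$ have coefficient $z_{\chi(\nu),m}$ at $(\nu,m)$, where $\chi=(\chi_1,\dots,\chi_k)$. The indicator of $\{\chi(\nu)=\sigma\}$ equals $2^{-k}\sum_S\sigma_S\prod_{i\in S}\chi_i(\nu)$. Therefore
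\[
F(x,y)=\tfrac12P_q(x)G(y)+\tfrac12R_\emptyset(x)\sum_{|m|\le Q}e(my)+\sum_SR_S(x)W_S(y).
\]
The middle sum has modulus at most $\sqrt Q$ when $\nn y\ge Q^{-1/2}$, and the lemma follows.
\end{proof}

For even $N\ge4$, an \emph{$N$-set} is a nonempty symmetric subset of $\T$ that is a union of cells $[j/N,(j+1)/N]$. The next lemma uses quadratic phases, as in Littlewood's construction of nearly flat polynomials.

\begin{lemma}\label{chirp}
For an $N$-set $E$ and $Q\ge N$, there is a trigonometric polynomial $G$ of degree at most $Q$, with coefficients in $[-1,1]$, such that
\[
\Big||G(y)|-\sqrt{Q/(2|E|)}\,1_E(y)\Big|\le CN^2/\nn{Ny}.
\]
\end{lemma}

\begin{proof}
The set $E\cap[0,1/2]$ consists of $s=N|E|/2$ cells. Put $W=\lfloor Q/s\rfloor$. For each such cell $I=[\alpha,\alpha+1/N]$ let
\[
\Sigma_I(y)=\sum_{0\le m<W}e(f(m)),\qquad f(t)=(y-\alpha)t-t^2/(2NW).
\]
We may take $|y-\alpha|\le1/2$. Then $f'$ is monotone and $|f'|\le3/4$ on $[0,W]$, so van der Corput's lemma gives $\Sigma_I(y)=\int_0^We(f(t))\,dt+O(1)$. If $y\notin I$, the integral is $O(N/\nn{Ny})$ by integration by parts. If $y\in I$, it differs by $O(N/\nn{Ny})$ from the Fresnel integral over $\R$, whose modulus is $\sqrt{NW}$.

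Each of the $s$ polynomials $\frac12(\Sigma_I(y)+\overline{\Sigma_I(-y)})$ has $W$ coefficients, all in $[-1,1]$. Form $G$ by placing these blocks of coefficients one after another. For $y\notin N^{-1}\Z$ there is one main term if $y\in E$ and none otherwise. Its modulus is $\frac12\sqrt{NW}=\sqrt{Q/(2|E|)}+O(\sqrt N)$.
\end{proof}

We now approximate an arbitrarily large multiple of a fixed polynomial by an idempotent. We shall divide by this idempotent, so we must also keep it away from zero. The idea of doing so by adding a polynomial that is large on the bad set comes from Balister et al.\ (2020).

\begin{lemma}\label{key}
For $0<\delta<1/20$ there are a Rudin--Shapiro polynomial $P$ and constants $C,c>0$ with the following property. For every large $M$ there is an idempotent $F$ on $\T$, with at most $CM^2$ terms, such that
\[
\big|\{|F-MP|>7\delta M|P|\}\big|\le6\delta,\qquad\big|\{|F|<M|P|/2\}\big|\le CM^{-c}.
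\]
\end{lemma}

\begin{proof}
Constants may depend on $\delta$ but not on $M$. Call a subset of $\T$ \emph{negligible} if its measure is $O(M^{-c})$ for some $c>0$.

\emph{Step 1: the approximation.} Define a Lipschitz function on $\T$ by $V(x)=1$ for $\delta\le|x|\le1/2$ and
\[
V(x)=1-\delta^{-1}\cos^2(\pi x/2\delta)+\mathrm i\,\delta^{-1}\sin(\pi x/\delta),\qquad|x|\le\delta .
\]
Direct computation gives $\int V=0$, $|V|\ge1$ and $V(-x)=\overline{V(x)}$. For a multiple $R$ of $4$, put $U(y)=V(Ry|y|)$, $|y|\le1/2$. This function has Lipschitz constant $O(R)$ on $\T$ and real Fourier coefficients.

By the second derivative test, $\int_{-1/2}^{1/2}e(jRy|y|-my)\,dy=O(R^{-1/2})$ uniformly in the integers $j\ne0$ and $m$. The Fourier series of $V$ converges absolutely and has no constant term, so the coefficients of $U$ are $O(R^{-1/2})$. The case $m=0$ and Weyl's criterion show that $|\{U\ne1\}|\le3\delta$ for large $R$.

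Choose $R$ of order $M^2$ so that the coefficients of $2MU$ lie in $[-1,1]$. Convolution with a Jackson kernel gives a polynomial $G$ with coefficients in $[-1,1]$, of degree at most $Q_1$ with $Q_1$ of order $M^2$, such that $\|G-2MU\|_\infty\le2\delta M$. Fix $C'$ with $C_0\sqrt{Q_1}\le C'M$.

In Lemma \ref{round} choose $k$ with $C'2^{-k/2}\le\delta$. Write $q_1=2^{kl}$ and $P=P_{q_1}$. By (R) and the bound on $\rho$, we can choose $l$ so that the closed symmetric set $\{|P|\le1\}\cup\{C'\rho\ge\delta|P|\}$ has measure less than $\delta$. Cover it by an $N_1$-set $E_1$ with $|E_1|\le2\delta$. None of $k,l,E_1$ depends on $M$. Evaluating the idempotent of Lemma \ref{round} at $(\theta,q_1\theta)$, we obtain an idempotent $F_1$ such that, outside a negligible set,
\begin{equation}\label{F1}
|F_1(\theta)|\le C_1M,\qquad|F_1(\theta)-MP(\theta)U(q_1\theta)|\le3\delta M|P(\theta)|\quad\text{if }\theta\notin E_1 .
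\end{equation}
We take $C_1\ge\|P\|_\infty\ge1$.

\emph{Step 2: a correction on $E_1$.} Put $\lambda=\delta/(45C_0C_1)$, and fix $k_2$ with $13C_0C_12^{-k_2/2}\le\delta\lambda$. Let $l_2$ be the largest integer with $q_2=2^{k_2l_2}\le M^{1/10}$, and let $v=|P_{q_2}|/\sqrt{q_2}\le\sqrt2$. Apply Lemma \ref{chirp} to $E_1$ with
\[
Q_2=\big\lceil8|E_1|(3C_1M/\lambda)^2/q_2\big\rceil ,
\]
and then Lemma \ref{round} with $(k_2,l_2)$. Since $\sqrt{q_2Q_2}\le9C_1M/\lambda$, the resulting idempotent satisfies
\begin{equation}\label{F2}
\big||F_2(x,y)|-3C_1M\lambda^{-1}v(x)1_{E_1}(y)\big|\le2\delta M
\end{equation}
for large $M$, whenever $x$ and $y$ lie outside a negligible set.

\emph{Step 3: a correction where $v$ is small.} By Bernstein's inequality, $v$ has Lipschitz constant at most $9q_2$. Let $N_2$ be the least even integer above $9q_2/\lambda$, and let $E_2$ be the $N_2$-set formed by the cells that meet $\{v\le\lambda\}$. Then $v\le2\lambda$ on $E_2$, and (R) gives $\lambda^2/4\le|E_2|\le3\lambda^2$ for large $M$.

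Apply Lemma \ref{chirp} to $E_2$ with $Q_3=\lceil8|E_2|(9C_1M)^2\rceil$, and then Lemma \ref{round} with $k=0$. Here $N_2^2=O(M^{1/5})$ and $C_0\sqrt{Q_3}\le45C_0C_1\lambda M=\delta M$. We obtain an idempotent $F_3$ in one variable such that, outside a negligible set,
\begin{equation}\label{F3}
\big||F_3(x)|-9C_1M1_{E_2}(x)\big|\le2\delta M .
\end{equation}

\emph{Step 4: the sum.} Put $x=3Q_2\theta$ and
\[
F(\theta)=F_1(\theta)+e(n_2\theta)F_2(x,\theta)+e(n_3\theta)F_3(x),
\]
where the integers $n_2,n_3$ make the three spectra disjoint. This is an idempotent with $O(q_1Q_1+q_2Q_2+Q_3)=O(M^2)$ terms. The map $\theta\mapsto x$ preserves measure, so \eqref{F1}--\eqref{F3} hold together outside a negligible set. There we have three cases.
\begin{itemize}
\item If $x\in E_2$, then $|F|\ge(9-6-1)C_1M-4\delta M\ge M|P|$.
\item If $x\notin E_2$ and $\theta\in E_1$, then $|F|\ge(3-1)C_1M-4\delta M\ge M|P|$.
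\item Otherwise $|P|\ge1$, so $|F-MPU(q_1\theta)|\le7\delta M|P|$. Since $|U|\ge1$, we get $|F|\ge M|P|/2$.
\end{itemize}
This proves the second assertion. The first follows because $|E_1|+|E_2|+|\{U\ne1\}|\le5\delta+3\lambda^2<6\delta$.
\end{proof}

\begin{lemma}\label{step2}
Let $a\in\ell^2(\Z)$ and $0<\eta<1$. There is $C$ with the following property. For every $B_0$ there are $a'\in\ell^2$, a union $\Gamma$ of $J$ disjoint intervals and a nonempty finite set $A$ such that $b=a'*1_\Gamma$ has norm $B\ge B_0$ and
\[
\|a'-a\|_2\le3\eta,\qquad J\le CB^2/\log^2B,\qquad1+\|b1_{A^c}\|_2\le Be^{-|A|/\eta}.
\]
\end{lemma}

\begin{proof}
Take $P=P_q$ and $F$ from Lemma \ref{key}, with $\delta$ so small that $8\sqrt\delta(\|a\|_2+2)\le\eta$. We may assume $c\le1$. Let $Z=\{|F|<M|P|/2\}$ and $g=1_{Z^c}MP/F$. Then $|g|\le2$ and $\|g-1\|_2^2\le(14\delta)^2+54\delta\le64\delta$.

Choose a finitely supported $a_0$ within $\eta$ of $a$, and put
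\[
N=\Big\lfloor\frac{c\eta}{12q}\log M\Big\rfloor,\qquad a_1=a_0+\eta N^{-1/2}1_{[0,N)},\qquad u=a_1*1_{[0,N)} .
\]
For large $M$, both $a_1$ and $u$ are supported on $3N$ consecutive integers, and $\eta N/2\le\|u\|_2\le N$. Define
\[
\hat a'(\theta)=\hat a_1(\theta)g(3N\theta),\qquad
\hat1_\Gamma(\theta)=D_N(\theta)F(3N\theta),\qquad
\hat p(\theta)=M\hat u(\theta)P(3N\theta).
\]
Then $\hat b(\theta)=\hat p(\theta)1_{Z^c}(3N\theta)$. By (O), $\|a'-a_1\|_2\le\eta$ and $\|p\|_2=M\sqrt q\,\|u\|_2$, while
\[
\|b-p\|_2\le\sqrt{2|Z|}\,\|p\|_2=O(M^{-c/2})\|p\|_2 .
\]
Thus $B$ is of order $M\log M$, and $J=O(M^2)=O(B^2/\log^2B)$. The support $A$ of $p$ has at most $3Nq$ points, so $e^{-|A|/\eta}\ge M^{-c/4}$. The last inequality of the lemma follows for large $M$.
\end{proof}

\paragraph{Proof of Theorem \ref{sharp}(ii).}
Starting from $a^{(0)}=0$, iterate Lemma \ref{step2} with $\eta_n$ as in \eqref{eta}. The limit $a$ satisfies \eqref{tail}. If $B_0$ is large enough at each stage, then $B_n\to\infty$ and $J_n\le\omega(B_n)B_n^2/\log^2B_n$. Moreover,
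\[
r_n:=1+\|b_n1_{A_n^c}\|_2\le4B_ne^{-n|A_n|}.
\]
Suppose that $\P(\varepsilon_0=x_0)=\pi_0>0$. Require $\varepsilon_i=x_0$ for all $i\in A_n$, and apply Chebyshev's inequality to the rest of the sum. This gives
\[
\P\Big(\Big|S_n-x_0\sum_{i\in A_n}b_{n,i}\Big|\le2r_n\Big)\ge\tfrac34\pi_0^{|A_n|}.
\]
Under \eqref{int}, all unit intervals have probability at most $C/B_n$. The left side would then be at most $Cr_n/B_n\le Ce^{-n|A_n|}$, which is impossible for large $n$. \qed

\subsection{Sharpness of the central limit theorem}

\begin{lemma}\label{Y}
Let $x_1,\dots,x_R$ be independent and uniform on $\T$, and put $Y=R^{-2}\sum_j(1+|D_L(x_j)|^2)$. There are $s\in(0,1/4)$, $\varrho\in(0,1)$ and $C$ such that $\E Y^s\le\varrho$ and $\E Y^{2s}\le C$ whenever $R$ and $L/R$ are large enough.
\end{lemma}

\begin{proof}
Let $R\to\infty$ and $L/R\to\infty$. For $t>0$, substitute $x=u/R$ and average over the rapidly oscillating numerator of $|D_L(x)|=|\sin\pi Lx|/|\sin\pi x|$. This gives
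\[
R\int_{-1/2}^{1/2}\big(1-e^{-t|D_L(x)|^2/R^2}\big)dx\to
\int_0^1\!\!\int_\R\big(1-e^{-t\sin^2(\pi\phi)/(\pi u)^2}\big)du\,d\phi=\frac{4\sqrt t}{\pi^{3/2}} .
\]
The integrand in $u$ is dominated by $1-e^{-t/(4u^2)}$, whose integral is $\sqrt{\pi t}$. Hence $\E e^{-tY}\to\exp(-4\sqrt t/\pi^{3/2})$ and $1-\E e^{-tY}\le\min(1,t+\sqrt{\pi t})$. For $0<s<1/2$, dominated convergence gives
\[
\E Y^s=\frac s{\Gamma(1-s)}\int_0^\infty(1-\E e^{-tY})\frac{dt}{t^{1+s}}\to\Big(\frac{16}{\pi^3}\Big)^s\frac{\Gamma(1-2s)}{\Gamma(1-s)},
\]
where $\Gamma(\cdot)$ is Euler's function. At $s=0$ the right side equals $1$ and has derivative
\[
\log(16/\pi^3)-\Gamma'(1)=-0.661\ldots+0.577\ldots<0 .
\]
So it is less than $1$ for small $s>0$.
\end{proof}

\paragraph{Proof of Theorem \ref{sharp}(iii).}
We construct numbers $M_n$ and sets $\Gamma_n$, each set partitioned into pieces. If $F_r$ are the idempotents of the pieces of $\Gamma_n$, we write
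\[
T_n=(-1)^nM_n^{-1}\sum_rF_r,\qquad W_n=M_n^{-2}\sum_r|F_r|^2 .
\]
Put $\beta=\varrho/(1-\varrho)$ and choose $R_0$ with $\beta R_0^s+2<(R_0/2)^{2s}$. Let $M_0=1$, and partition $\Gamma_0=\{1,\dots,R_0\}$ into singletons. Then $W_0=R_0$, and $|T_0|\ge R_0/2$ on a symmetric arc $I$ around $0$.

Given stage $n$, choose an integer $\ell$, large enough for Lemma \ref{Y}, with $C(\|T_n\|_\infty/\ell)^{2s}<2^{-n}$. Next choose $R\ge2$, also large enough for that lemma, such that
\begin{equation}\label{size}
\ell|\Gamma_n|/M_n^2\le\omega\big(\sqrt{RM_n}\big)^{1/2}.
\end{equation}
Put $L=\ell R$ and $M_{n+1}=RM_n$. Let $\nu_{r,j}$ be independent and uniform on $\{0,\dots,L-1\}$, and define
\[
F_{r,j}(\theta,x)=F_r(\theta)\big(e(-\nu_{r,j}x_j)D_L(x_j)-1\big),\qquad1\le j\le R .
\]
The second factor is an idempotent without constant term. So the $F_{r,j}$ are idempotents on $\T^{R+1}$ with disjoint spectra. Use them to define $T_{n+1}$ and $W_{n+1}$, for now as functions of $(\theta,x)$.

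With respect to $\nu_{r,j}$, the second factor has mean $|D_L(x_j)|^2/L-1$, variance at most $|D_L(x_j)|^2$, and second moment at most $1+|D_L(x_j)|^2$. Therefore
\[
\E_\nu|T_{n+1}-T_n|^2\le W_nY+\ell^{-2}|T_n|^2Y^2,\qquad\E_\nu W_{n+1}\le W_nY .
\]
Apply Jensen's inequality and the subadditivity of $t^s$, and integrate over $I\times\T^R$ using Lemma \ref{Y}. Since $(1+\beta)\varrho=\beta$, some choice of the $\nu_{r,j}$ gives
\[
\int_{I\times\T^R}\big(|T_{n+1}-T_n|^{2s}+\beta W_{n+1}^s\big)<\beta\int_IW_n^s+2^{-n}|I| .
\]
Substitute $x_j=q^j\theta$. By (E), for large $q$ the spectra remain disjoint and the inequality holds with the left integral taken over $I$. This defines $\Gamma_{n+1}$ and its pieces. By \eqref{size}, $|\Gamma_{n+1}|\le RL|\Gamma_n|\le\omega(\sqrt{M_{n+1}})^{1/2}M_{n+1}^2$.

Summing over $n$, we obtain
\[
\int_I\sum_n|T_{n+1}-T_n|^{2s}\le(\beta R_0^s+2)|I|<\int_I|T_0|^{2s}.
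\]
As $2s<1$, it follows that $T_n$ converges almost everywhere on $I$ to a function $T$ that is nonzero on a set of positive measure. By Egorov's theorem there is a symmetric set $K$ of positive measure on which $T\ne0$ and the convergence is uniform.

Take $\hat a=1_K$ and keep only the large even $n$. Then $b_n/M_n$ converges in $\ell^2$ to the nonzero sequence $c$ with $\hat c=T1_K$. Hence $B_n\sim\|c\|_2M_n\to\infty$ and $|\Gamma_n|\le\omega(B_n)B_n^2$. Moreover,
\[
S_n/B_n\to\|c\|_2^{-1}\sum_ic_i\varepsilon_i\quad\text{in }L^2 .
\]
By Cram\'er's decomposition theorem, this limit is normal only if $\varepsilon_0$ is normal. So the CLT fails for all other innovations. Since \eqref{int} implies the CLT by summation over intervals, it fails too. \qed

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Balister, P., Bollob\'as, B., Morris, R., Sahasrabudhe, J. and Tiba, M. (2020). Flat Littlewood polynomials exist. \emph{Ann. of Math.} 192; arXiv:1907.09464.
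\item Ball, K. (1986). Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97.
\item Edwards, R. E. and Gaudry, G. I. (1977). \emph{Littlewood--Paley and Multiplier Theory}. Springer.
\item Erd\H os, P. (1945). On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51.
\item Fortune, T., Peligrad, M. and Sang, H. (2020). A local limit theorem for linear random fields. arXiv:2007.05036.
\item Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8.
\item Ibragimov, I. A. and Linnik, Yu. V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
\item Mallik, A. and Woodroofe, M. (2011). A central limit theorem for linear random fields. \emph{Statist. Probab. Lett.} 81; arXiv:1007.1490.
\item Peligrad, M., Sang, H., Xiao, Y. and Yang, G. (2022). Limit theorems for linear random fields with innovations in the domain of attraction of a stable law. \emph{Stochastic Process. Appl.} 150.
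\item Rodgers, B. (2017). On the distribution of Rudin--Shapiro polynomials and lacunary walks on $SU(2)$. \emph{Adv. Math.} 320; arXiv:1606.01637.
\item Shepp, L. A. (1964). A local limit theorem. \emph{Ann. Math. Statist.} 35.
\item Spencer, J. (1985). Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289.
\item Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36.
\end{list}

\end{document}
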